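\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exactly solvable non-unitary time evolution in driven quantum critical systems:
General complex metrics and an entanglement cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the non-unitary time evolution of a $(1+1)$ dimensional conformal field theory in allowable complex metrics with an arbitrary smooth dependence on space and time. Earlier solutions were limited to uniform metrics or to drives in an $\mathfrak{sl}_2$ subalgebra. The entanglement Hamiltonian, entanglement entropy and energy density at any time follow from one Riemann map per chirality. For periodic drives we obtain the full Floquet spectrum and prove convergence to a steady state. Our main result concerns the heating phase at weak damping $\epsilon$. We prove that the entanglement entropy grows through a cascade of linear regimes with decreasing slopes, and determine it up to an error that is bounded uniformly in time and in $\epsilon$. The slopes are fixed by conformal moduli of the undamped drive and do not depend on the damping profile. The steady-state entropy grows as $\log(1/\epsilon)$, with a coefficient that can be tuned continuously. Neither the cascade nor this tunability occurs for $\mathfrak{sl}_2$ drives.
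\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and motivation}

Kontsevich and Segal \cite{KS} call a complex metric with diagonal entries $g_{ii}$ allowable if $\sum_i|\mathrm{Arg}\,g_{ii}|<\pi$. This condition makes matter path integrals converge (see also \cite{Witten}). In two dimensions,
\be\label{metric}
ds^2=-V(x,t)^2dt^2+dx^2
\ee
is allowable wherever $V$ is not real, and $\Im V<0$ describes a damped time evolution.

Wen \cite{Wen} solved quantum quenches in a conformal field theory (CFT) for the constant $V=1-i\epsilon$. He also simulated a lattice version of a Floquet CFT \cite{WenWu} with this damping, found a steady state, and asked for an analytical treatment. Lapierre, Pelliconi, Ryu and Sonner \cite{LPRS} gave one for deformations with a single Fourier mode, where the evolution reduces to $2\times2$ matrices. For general deformations they noted that Virasoro coherent states are preserved and expected a steady state, but left its study and the entanglement entropy open. Later works have applied complex time to operator quenches \cite{Bai} and to symmetry-resolved entanglement \cite{Ares}.

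In real time, general deformations were solved in \cite{Fan,LM} by following light rays. They lead to many heating phases, in which the energy collects at hot spots of unequal strength. A complex metric has no real light rays, so that method does not apply directly.

In this work we solve the damped problem for general deformations. The answer differs qualitatively from the single-mode case. There, all hot spots are equivalent and the damping stops them at the same time. In general it stops them one after another, and the entanglement entropy records the sequence.

Several of our tools are known. The semigroup of annuli is due to Segal and Neretin \cite{Segal,Neretin}, and we use the rigorous version of Henriques and Tener \cite{HT1,HT2}. Sec.~\ref{sec:exact} is a direct application of it. Gaw\k{e}dzki and Kozlowski \cite{GK} used a welded torus to compute the trace of a diffeomorphism times a Boltzmann factor, which is the closest precedent for Sec.~\ref{sec:spectrum}. The modulus of that torus is Arnold's complex rotation number. We take its boundary behavior, and the surface in Sec.~\ref{sec:surface}, from Buff and Goncharuk \cite{BG}. To our knowledge, the general steady-state theorem and the cascade are new.

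\subsection{Setup}

We consider a unitary CFT of central charge $c$ on a circle of length $2\pi$. It has a unique vacuum $|0\rangle$ and finitely many states below any energy. The Hamiltonian is
\be\label{H}
H(t)=T[V]+\bar T[\bar V],\qquad T[V]=\frac1{2\pi}\int_0^{2\pi}V(x,t)\,T(x)\,dx,
\ee
where $T[e^{imx}]=L_m-\frac c{24}\delta_{m,0}$ and
\be
V=v-i\epsilon\mu,\qquad \bar V=\bar v-i\epsilon\bar\mu,\qquad \epsilon>0 .
\ee
A bar labels the second chirality and never means complex conjugation. We usually display one chirality. The other follows by $x\to-x$.

Any finite time interval consists of finitely many steps, on each of which $v,\bar v,\mu,\bar\mu$ are smooth real functions of $(x,t)$. A step is either \emph{Lorentzian}, with $\mu=\bar\mu=0$, or \emph{damped}, with $\mu,\bar\mu>0$ everywhere. The case $V=\bar V$ is the metric \eqref{metric}, and $V=\bar V=1$ gives the uniform Hamiltonian $H_0$.

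For a periodic drive we assume that the period $t_F$ contains a damped step, and we call the one-period evolution operator $F$. An example is
\be\label{uniform}
F=e^{-i(1-i\epsilon)H_0T_0}\,U,
\ee
where $U$ is any product of Lorentzian steps. The Floquet drive of \cite{Wen} has this form, with $U$ generated by a single cosine.

For a circle diffeomorphism $g$, let $U_g$ be the unitary with $U_g^\dagger\mathcal O(x)U_g=g'(x)^h\mathcal O(g(x))$ on chiral primaries. We call $|g\rangle=U_g|0\rangle$, and its two-sided version $|g,\bar g\rangle$, a coherent state. The subsystem is an interval $A=[x_1,x_2]$ with complement $A^c$. Observables are evaluated in the normalized state, and the UV cutoff $\epsilon_0$ is taken small before any other limit.

\subsection{Summary of results}

\begin{enumerate}
\item \textit{Exact solution.} Every drive \eqref{H} takes the vacuum to a coherent state, with $g$ given by a Riemann map. The observables are given in \eqref{KA}--\eqref{energy}.

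\item \textit{Floquet spectrum and steady state.} For every periodic drive, the nonzero spectrum of $F$ is that of $\kappa\,q^{L_0}\bar q^{\bar L_0}$, with $0<|q|,|\bar q|<1$. All initial states outside one hyperplane converge exponentially to the same coherent state. They include the vacuum and the initial states of a global quench.

\item \textit{Entanglement cascade.} In a heating phase, let $\lambda_j$ be the exponent of the $j$-th hot spot, and call it active until the time $n_j=\lambda_j^{-1}\log(1/\epsilon)$. After $n$ periods,
\be\label{main_intro}
S_A(n)-S_A(0)=\frac c{12}\int_0^{\min(n,n_A)}\big[r_1(s)+r_2(s)\big]ds+(\text{second chirality})+O(1).
\ee
Here $n_A$ is the time at which $A$ or $A^c$ runs out of active hot spots. The rate $r_i(s)$ is an inverse conformal modulus, attached to the arc between the two active hot spots on either side of $x_i$. The error is uniform in $n$ and $\epsilon$.
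\end{enumerate}

Sections \ref{sec:exact}, \ref{sec:floquet} and \ref{sec:cascade} treat these results in order. The proof of \eqref{main_intro} is in appendix \ref{app}.

\section{Driven critical systems with complex metrics: Exact solution}
\label{sec:exact}

\subsection{Time evolution of the state}
\label{sec:state}

Consider the equation
\be\label{beltrami}
\partial_tZ=V\,\partial_xZ .
\ee
In a damped step it is a Beltrami equation, and defines a complex structure on that slab of spacetime. In a Lorentzian step $Z$ is constant along the rays $dx/dt=-v$, so the step glues the neighboring slabs by a diffeomorphism. A time interval thus defines an annulus. Its incoming (earlier) and outgoing (later) boundaries are parametrized by $x$.

We use the following theorem \cite{HT1,HT2}. \emph{Every annulus with smoothly parametrized boundary is swept out in this way by some $V$ with $\Im V\le0$. On each unitary highest-weight module, the time-ordered exponential of $-iT[V]$ is bounded and preserves smooth vectors. It depends only on the annulus, up to a nonzero scalar and a power of $e^{2\pi iL_0}$, both the same for all modules. Gluing corresponds to the operator product, and reflection to the adjoint.}

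We write $\doteq$ for equality up to this ambiguity. The norms are bounded uniformly over modules, because for $\mu\ge0$ the operator $T[\mu]$ has a lower bound depending only on $\mu$ and $c$ \cite{FH}. The round annulus with outgoing boundary $e^{ix}$ and incoming boundary $qe^{ix}$ gives $q^{L_0}$.

Now glue a unit disk, with boundary $e^{ix}$, to the incoming boundary of the annulus of $[0,t]$. We call this disk the cap, and the resulting surface $\Sigma$. Let $Z$ map $\Sigma$ conformally onto the unit disk, with the center of the cap going to $0$. Then the evolution operator $\mathcal U$ satisfies
\be\label{state}
\boxed{\ \mathcal U(t,0)|0\rangle\propto|g\rangle,\qquad e^{ig(x)}=Z(x,t),\ }
\ee
with a nonzero constant of proportionality.

To prove this, take the holomorphic vector fields on $\Sigma$ with components $\eta_m=iZ^{m+1}/\partial_xZ$, $m\ge-1$. By \eqref{beltrami} they obey $\partial_t\eta=V\eta'-V'\eta$. The Virasoro algebra gives $i[T[V],T[\eta]]=T[V'\eta-V\eta']+\text{const}$. Hence the $t'$ derivative of $\mathcal U(t,t')T[\eta_m(t')]\,\mathcal U(t',0)$ is a multiple of $\mathcal U(t,0)$, and
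\be
T[\eta_m(t)]\,\mathcal U(t,0)=\mathcal U(t,0)\big(T[\eta_m(0)]+\text{const}\big).
\ee
The field $\eta_m(0)$ extends to the cap, so it contains only modes $e^{ikx}$ with $k\ge-1$. Thus $|0\rangle$ is an eigenvector of $T[\eta_m(0)]$. On the other side, $\eta_m(t)=e^{img}/g'$ gives $U_g^\dagger T[\eta_m(t)]U_g=L_m+\text{const}$. Therefore $U_g^\dagger\,\mathcal U(t,0)|0\rangle$ is an eigenvector of both $L_1$ and $L_{-1}$. It is annihilated by their commutator $2L_0$, so it is a multiple of $|0\rangle$.

To see that the multiple is nonzero, take $r$ so small that $|Z|\le r$ lies in the cap, and let $\mathsf B$ be the operator of the rest of the cap. The same argument gives $\mathsf B|0\rangle\propto|0\rangle$. Gluing gives $\mathcal U(t,0)\mathsf B\doteq U_g\,r^{L_0}$, which does not annihilate $|0\rangle$.

This proof applies to any annulus. In particular, annulus operators take coherent states to nonzero multiples of coherent states.

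\subsection{Entanglement Hamiltonian and entanglement entropy evolution}

Since $U_g$ is unitary and acts geometrically, the observables follow by transforming the vacuum expressions of \cite{CardyTonni}. With $\rho_A\propto e^{-K_A}$,
\be\label{KA}
K_A=\frac1{2\pi}\int_A\big(\beta_ET+\bar\beta_E\bar T\big)dx,\qquad
\beta_E(x)=\frac{4\pi}{g'(x)}\,
\frac{\sin\frac{g(x)-g(x_1)}2\,\sin\frac{g(x_2)-g(x)}2}{\sin\frac{g(x_2)-g(x_1)}2}.
\ee
Let us define
\be\label{G}
G(x_1,x_2)=\frac{g'(x_1)g'(x_2)}{4\sin^2\frac{g(x_2)-g(x_1)}2},\qquad
W=-\frac12\log\big(\epsilon_0^4\,G\,\bar G\big).
\ee
The level spacings of $K_A$ are $2\pi^2(\Delta_i-\Delta_j)/W$, where $\Delta_i$ are boundary scaling dimensions. Up to time-independent constants, the R\'enyi and von Neumann entropies are
\be\label{SA}
S_A^{(k)}=\frac c{12}\Big(1+\frac1k\Big)W,\qquad S_A=\frac c6\,W .
\ee

\subsection{Energy density evolution}

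The energy density is $(T+\bar T)/2\pi$, where
\be\label{energy}
\langle T(x)\rangle=-\frac c{12}\{e^{ig(x)},x\}
\ee
and the bracket is the Schwarzian derivative.

This gives a bound on heating that needs no periodicity. Suppose the last step is $e^{-i(1-i\epsilon)H_0T_0}$ with $\epsilon T_0\le\pi$. By Schwarz reflection, $e^{ig}$ extends to a univalent function on the disk of radius $\epsilon T_0$ around any real $x$. At the center of a disk of radius $r$, the Schwarzian of a univalent function is at most $6/r^2$ in modulus \cite{Pom}. Whatever the earlier steps were,
\be
|\langle T(x)\rangle|\le\frac{c}{2(\epsilon T_0)^2}.
\ee

\section{Periodically driven critical systems with complex metrics: Floquet spectrum and steady state}
\label{sec:floquet}

\subsection{Floquet spectrum}
\label{sec:spectrum}

Gluing the two ends of the one-period annulus gives a torus. The infinite chain of these annuli is a cyclic cover of the torus, and is therefore conformal to $\mathbb C\setminus\{0\}$. Its coordinate $\Phi$ solves \eqref{beltrami} and obeys
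\be
\Phi(x,t-t_F)=q\,\Phi(x,t),\qquad 0<|q|<1 .
\ee
For example, for a time-independent $V$,
\be
\Phi=\exp\Big[\frac{2\pi i}{\ell}\Big(t+\int_0^x\frac{dx'}{V(x')}\Big)\Big],\qquad
\ell=\int_0^{2\pi}\frac{dx}{V},\qquad q=e^{-2\pi it_F/\ell}.
\ee

The curve $\Gamma(x)=\Phi(x,0)$ is a smooth Jordan curve around $0$, and $F^n$ is the operator of the region between $\Gamma$ and $q^n\Gamma$. Rescale $\Phi$ so that $\Gamma$ surrounds the unit circle, and choose $N$ so that $q^N\Gamma$ lies inside that circle. Let $\sP$ be the operator of the region between $\Gamma$ and the unit circle, and $\sQ$ that of the region between the unit circle and $q^N\Gamma$. Gluing gives
\be
F^N\doteq\sP\sQ,\qquad \sQ\sP\doteq q^{NL_0},\qquad F\sP\doteq\sP\,q^{L_0}.
\ee
The second relation shows that $\sP$ is injective. We absorb the power of $e^{2\pi iL_0}$ in the third relation into the branch of $\log q$, and the ambiguity in the first into $\sQ$. Combining both chiralities and writing $\sD=q^{L_0}\bar q^{\bar L_0}$, we get a constant $\kappa\ne0$ with
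\be\label{Fn}
\boxed{\ F\sP=\kappa\,\sP\sD,\qquad F^n=\kappa^n\,\sP\,\sD^{\,n-N}\sQ\quad(n\ge N).\ }
\ee

This determines the spectrum. Since $\sD$ is compact, so is $F^{N+1}$, and the nonzero spectrum of $F$ consists of eigenvalues. The map $\sP$ takes eigenvectors of $\kappa\sD$ to eigenvectors of $F$. Conversely, suppose $(F-z)^k\psi=0$ with $z\neq0$. Then $\psi$ lies in the range of $F^N$, so $\psi=\sP\psi'$. Injectivity gives $(\kappa\sD-z)^k\psi'=0$, and $\psi'$ is an eigenvector because $\sD$ is diagonal.

Thus $F$ has one eigenvalue $\kappa\,q^{h}\bar q^{\bar h}$ for each state of the CFT with weights $(h,\bar h)$, descendants included. It has no other nonzero spectrum, and these eigenvalues have no Jordan blocks.

\subsection{Steady state}
\label{sec:steady}

By \eqref{Fn}, every initial state satisfies
\be\label{conv}
\kappa^{-n}F^n|\psi_0\rangle=\langle0|\sQ|\psi_0\rangle\,\sP|0\rangle+O(\varrho^{\,n})
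\ee
in norm. Here $\varrho<1$ is the largest value of $|q|^h|\bar q|^{\bar h}$ over excited states. Within the vacuum family one can take $\varrho=\max(|q|,|\bar q|)^2$.

By \eqref{state}, the steady state $\sP|0\rangle$ is proportional to $|g_\infty,\bar g_\infty\rangle$, where
\be\label{ginf}
e^{ig_\infty(x)}=R(\Gamma(x))
\ee
and $R$ is the Riemann map of the interior of $\Gamma$ with $R(0)=0$. Its observables are \eqref{KA}--\eqref{energy} with $g=g_\infty$. This state is reached whenever $\langle0|\sQ|\psi_0\rangle\ne0$.

Let us check this condition for the usual initial states. The bra $\langle0|\sQ$ is coherent, and two coherent states are never orthogonal. For the latter it is enough to show $\langle0|g\rangle\ne0$. Glue the disks of $\langle0|$ and $|g\rangle$ into a sphere. By Cauchy's formula, any smooth vector field on the common circle splits as $\eta_++\eta_-$, with the two parts holomorphic on the two disks. Then $T[\eta_+]$ acts as a scalar on $|g\rangle$, and $T[\eta_-]$ acts as a scalar on $\langle0|$. Commuting them outward and using induction on $k$, every $\langle0|L_{m_1}\cdots L_{m_k}|g\rangle$ is a multiple of $\langle0|g\rangle$. If this overlap vanished, so would $|g\rangle$.

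Hence all coherent states reach the steady state. So does the global quench state $e^{-\beta H_0/4}|B\rangle\rangle$, for any conformal boundary state with $\langle0|B\rangle\rangle\neq0$. Only its vacuum Ishibashi component contributes, and it turns the overlap into a matrix element of $e^{-\beta L_0/2}$ between chiral coherent states.

Starting from the vacuum, the observables converge too. Let $\Sigma_n$ be the surface after $n$ periods and $Z_n$ its Riemann map. The surface $\Sigma_n$ and the interior of $\Gamma$ share the region between $\Gamma$ and $q^n\Gamma$. After reflection in the unit circle, the maps $Z_n\circ R^{-1}$ are univalent on annuli exhausting $\mathbb C\setminus\{0\}$. They omit $0$ and preserve the oriented unit circle. They therefore form a normal family whose limits are rotations. Up to additive constants, $g_n\to g_\infty$ with all derivatives.

\subsection{Relaxation rate at weak damping}
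\label{sec:gap}

Set $\epsilon=0$ for a moment, and let $f(x)$ be the position, one period earlier, of the light ray arriving at $x$. We call $f$ \emph{hyperbolic} if it has periodic points and none has multiplier one. These are the heating phases of \cite{Fan,LM}, away from their transitions.

For the drive \eqref{uniform}, the torus above is the cylinder $0\le\Im z\le\epsilon T_0$ with $x+i\epsilon T_0$ glued to $f(x)$. Buff and Goncharuk \cite{BG} proved that for real-analytic $f$ the modulus of this torus has a limit as $\epsilon\to0$. The limit lies in the open upper half-plane if $f$ is hyperbolic, and is real otherwise. Since $-\log|q|$ is $2\pi$ times the imaginary part of the modulus, for such drives
\be
\lim_{\epsilon\to0}\big(-\log|q|\big)>0\quad\Longleftrightarrow\quad f\text{ is hyperbolic}.
\ee
Any damping produces a steady state, but the heating phases remain visible as the regions where the relaxation rate does not vanish with $\epsilon$. A similar singular limit is known for Lindbladian gaps in chaotic systems \cite{Mori}.

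\section{Competition between driving and damping: An entanglement cascade}
\label{sec:cascade}

We now fix a periodic drive with arbitrary smooth profiles, assume that $f$ and $\bar f$ are hyperbolic, and start from the vacuum. We write $\Lambda=\log(1/\epsilon)$.

\subsection{Hot spots and growth rates}
\label{sec:surface}

The periodic points $\theta_j$ of $f$, listed in cyclic order, are finite in number and share one period $p$. Their multipliers and exponents are
\be
\rho_j=(f^p)'(\theta_j),\qquad \lambda_j=\frac1p\,|\log\rho_j| .
\ee
Points with $\rho_j>1$ are the \emph{hot spots}. They alternate with \emph{cold points}, where $\rho_j<1$. By Sternberg's linearization theorem \cite{Sternberg}, there is an increasing smooth diffeomorphism
\be
\varphi_j:(\theta_{j-1},\theta_{j+1})\to\mathbb R,\qquad \varphi_j\circ f^p=\rho_j\,\varphi_j .
\ee

To each $\theta_j$ we attach a closed half-plane $\HH_j$ with coordinate $\zeta_j$ and the origin removed. It is the upper half-plane for a cold point and the lower one for a hot spot. For $\theta\in(\theta_j,\theta_{j+1})$, we glue $\varphi_j(\theta)\in\partial\HH_j$ to $\varphi_{j+1}(\theta)\in\partial\HH_{j+1}$. We call the glued half-lines seams. The result is a cylinder $\cC$ with the automorphism $\sigma:\zeta_j\mapsto\zeta_j/\rho_j$, and $\cC/\sigma$ is a torus \cite{BG}.

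Let $\alpha$ be an open arc whose ends are two different hot spots. The union $\cS_\alpha$ of the $\HH_j$ with $\theta_j\in\alpha$ is a strip, and $\cS_\alpha/\sigma$ is a compact annulus. So there are a conformal map $w_\alpha$ and a number $r_\alpha>0$ with
\be\label{rate}
w_\alpha:\cS_\alpha\to\{0\le\Im w\le\pi\},\qquad w_\alpha\circ\sigma=w_\alpha+p\,r_\alpha .
\ee
We call $r_\alpha$ the growth rate of $\alpha$. It depends only on $f$.

The annuli $\cS_\alpha/\sigma$ and $\HH_j/\sigma$ have moduli $\pi/(pr_\alpha)$ and $\pi/(p\lambda_j)$. Moduli are superadditive \cite{Ahlfors}, so $r_\alpha$ strictly decreases when $\alpha$ grows, and
\be\label{series}
\frac1{r_\alpha}\ \ge\ \sum_{\theta_j\in\alpha}\frac1{\lambda_j}.
\ee
Equality holds if $\alpha$ contains a single periodic point. It also holds for every $\alpha$ if $v$ is independent of time. In that case each $\log|\varphi_j|/\log\rho_j$ is a primitive of $1/(t_Fv)$. The gluings are then translations in the coordinates $\log\zeta_j/\log\rho_j$, and the widths add.

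\subsection{Entanglement entropy and entanglement spectrum evolution}

Assume that $x_1$ and $x_2$ are not hot spots of $f$ or $\bar f$. We say that the hot spot $\theta_j$ is active at time $s$ if $s<n_j$, and define
\be
n_j=\frac{\Lambda}{\lambda_j},\qquad
n_A=\min\Big(\max_{\text{hot }\theta_j\in A}n_j,\ \max_{\text{hot }\theta_j\in A^c}n_j\Big),
\ee
where an empty maximum is zero. For $s<n_A$ the active hot spots cut the circle into arcs, and $x_1,x_2$ lie in different arcs $\alpha_1(s),\alpha_2(s)$. Let
\be\label{d}
d(n)=\int_0^{\min(n,n_A)}\big[r_{\alpha_1(s)}+r_{\alpha_2(s)}\big]\,ds .
\ee

Our main result is the following. \emph{There is a constant $C$, depending only on the profiles of the drive and on $x_1,x_2$, such that the kernel \eqref{G} after $n$ periods satisfies}
\be\label{main}
\boxed{\ \big|\log G_n(x_1,x_2)+d(n)\big|\le C\qquad\text{for all } n\ge0,\quad 0<\epsilon\le\tfrac12 .\ }
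\ee
By Sec.~\ref{sec:steady}, the bound also holds in the steady state $n=\infty$. With \eqref{G} and \eqref{SA} it gives
\be
W(n)-W(0)=\frac{d(n)+\bar d(n)}2+O(1),\qquad
S_A(n)-S_A(0)=\frac c{12}\big[d(n)+\bar d(n)\big]+O(1).
\ee
The first equation also fixes the R\'enyi entropies and the spacing of the entanglement spectrum.

The proof in appendix \ref{app} is built on the following picture. The surface $\Sigma_n$ looks like a comb, with $s$ measuring depth. Each hot spot is a tooth of the boundary that reaches depth $n_j$, where its undamped width $e^{-\lambda_js}$ has shrunk to $\epsilon$. To pass from $x_1$ to $x_2$, one must go down to depth $\min(n,n_A)$ and back up. The quantity $-\log G_n$ measures the conformal length of this channel. Whenever an adjacent tooth ends, the channel widens and its length accumulates more slowly.

Three consequences are worth noting.

First, $d(n)$ is concave and piecewise linear. Its initial slope is the sum of the exponents of the two cold points that attract $x_1$ and $x_2$. This is the real-time growth rate of \cite{Fan}, and \eqref{main} shows how long it lasts.

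Second, the saturation time $n_A$ is set by the \emph{weakest} hot spot on each side, since these stay active longest.

Third, the damping profile $\mu(x,t)$ affects only the bounded term.

\subsection{Examples}

\textit{-- Single-mode drives.} Here $f$ is a lift of a M\"obius map, and all exponents equal one number $\lambda$. If $A$ and $A^c$ both contain hot spots of each chirality, then $d(n)=2\min(\lambda n,\Lambda)$ and
\be
S_A(\infty)-S_A(0)=\frac c3\log\frac1\epsilon+O(1).
\ee
There is one linear regime, and the coefficient does not depend on the drive. This is the case simulated in \cite{Wen} and solved in \cite{LPRS}.

\medskip
\noindent\textit{-- Two unequal hot spots.} Suppose the hot spots are $\theta_1\in A$ and $\theta_3\in A^c$, and the cold points are $\theta_2$ and $\theta_4$. Then
\be
d(\infty)=\frac{\lambda_2+\lambda_4}{\max(\lambda_1,\lambda_3)}\,\log\frac1\epsilon .
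\ee
For a time-independent $v$ we have $\lambda_j=t_F|v'(\theta_j)|$, and these slopes can be chosen freely. The coefficient, which is always $2$ in the single-mode case, therefore takes every positive value.

\medskip
\noindent\textit{-- A two-stage cascade.} Take $t_F=1$ and the allowable metric \eqref{metric} with
\be
V=\bar V=\tfrac13(3+2\cos x)\sin3x-i\epsilon,\qquad A=[\pi/2,\,5\pi/6].
\ee
At the zeros $x=k\pi/3$, $k=0,\dots,5$, the slopes $v'$ are $5,-4,2,-1,2,-4$. Positive slopes are hot spots of $f$, and negative slopes are hot spots of $\bar f$. The only zero in $A$ is $2\pi/3$, so $\bar d=0$.

The two initial rates are $4$ and $1$. At $s=\Lambda/5$ the hot spot at $0$ drops out, and the first rate becomes $(\frac14+\frac15+\frac14)^{-1}=\frac{10}7$. Up to a bounded term,
\be
S_A(n)-S_A(0)=\frac c{12}\times
\begin{cases}
5n, & n\le\Lambda/5,\\[2pt]
\Lambda+\frac{17}7\big(n-\frac\Lambda5\big), & \Lambda/5\le n\le\Lambda/2,\\[2pt]
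\frac{121}{70}\Lambda, & n\ge\Lambda/2 .
\end{cases}
\ee

\section{Discussion and Conclusion}

We have extended the exact solution of complex time evolution from uniform metrics and single-mode drives to general smooth profiles. For periodic drives, this answers the question raised in \cite{Wen} and proves the steady state expected in \cite{LPRS}. The Riemann map in \eqref{state} rarely has a closed form. In the heating phase, however, \eqref{main} gives the entanglement at all times, up to a bounded term, from the undamped light rays alone.

Several problems remain. The constant in \eqref{main} is not uniform as a multiplier approaches one, so the phase boundaries need a separate analysis. We have not determined the shape of the energy peaks as $\epsilon\to0$. We have also assumed that a damped step damps the whole circle. If some light rays avoid the damping, the annulus is pinched and the argument of Sec.~\ref{sec:floquet} does not apply. Finally, our results are for the continuum theory. A lattice test of the cascade would need a lattice spacing well below the narrowest peak.

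\appendix

\section{Details in the derivation of the entanglement cascade}
\label{app}

Here we prove \eqref{main}. All constants, including those in $O(\cdot)$, are independent of $n$ and $\epsilon$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants, and set $n_*=\min(n,n_A)=O(\Lambda)$.

We first relate $G_n$ to an extremal distance $\cE$. We then compare $\Sigma_n$ with $\cC$ and bound $\cE$ from both sides by test functions. The method is in the spirit of Ahlfors' estimates for strips of varying width \cite{Ahlfors}.

\subsection{The surface in comoving coordinates}

Label each undamped light ray $x(\theta,t)$ by its position $\theta$ at the final time. Then $dx+Vdt=\partial_\theta x\,d\theta-i\epsilon\mu\,dt$. Let $t_d$ be the total duration of the damped steps in one period. Let $\tau$ be the time spent in damped steps, counted backward in units of $t_d$. Then $\Sigma_n$ is the half-cylinder $\tau\ge0$, completed at infinity, with conformal metric
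\be\label{comoving}
a(\theta,\tau)^2d\theta^2+\epsilon^2d\tau^2 .
\ee
Here $a=\partial_\theta x/(\mu t_d)$ for $\tau<n$, and $a=(f^n)'(\theta)$ on the cap $\tau\ge n$.

Put $k=\lfloor\min(\tau,n)/p\rfloor$ and $\hat\theta=f^{kp}(\theta)$. For $\theta\in(\theta_{j-1},\theta_{j+1})$, periodicity of the drive gives
\be\label{a}
a=b(\hat\theta)\,(f^{kp})'(\theta)=\rho_j^k\,\varphi_j'(\theta)\,\frac{b(\hat\theta)}{\varphi_j'(\hat\theta)},\qquad
\varphi_j(\hat\theta)=\rho_j^k\varphi_j(\theta).
\ee
The positive function $b$ depends on $\tau$ and $n$, but it accounts for fewer than $p$ periods. So $\log b$ and its first two derivatives are uniformly bounded.

\subsection{From entanglement to extremal distance}

Fix disjoint closed arcs $I_1^+,I_2^+$ that contain no hot spot. In the interior of $I_i^+$, fix a closed arc $I_i$ centered at $x_i$. Map $\Sigma_n$ conformally onto a rectangle of height one whose vertical sides are $I_1$ and $I_2$, and call its length $\cE$. With $\cD(u)=\int|\nabla u|^2$, the Dirichlet principle gives
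\begin{align}
\cE&=\min\big\{\cD(u):\ u=0\text{ on }A\setminus(I_1\cup I_2),\ u=1\text{ on }A^c\setminus(I_1\cup I_2)\big\},\label{var1}\\
1/\cE&=\min\big\{\cD(u):\ u=1\text{ on }I_1,\ u=0\text{ on }I_2\big\}.\label{var2}
\end{align}
We claim that
\be\label{GE}
\log G_n(x_1,x_2)=-\pi\cE+O(1).
\ee

The arc $I_i^+$ lies in the basin of a cold point. By \eqref{a}, the first two $\theta$ derivatives of $\log a$ are bounded on it. Use the coordinate $\nu=\epsilon\int_0^\tau d\tau'/a$, and let $\omega=\partial_\theta\nu$ at fixed $\tau$. The metric is conformal to $d\theta^2+(d\nu-\omega\,d\theta)^2$. At fixed $\tau$ we have $|\omega|,|\partial_\theta\omega|\le C\nu$, and at fixed $\theta$ we have $\partial_\nu\omega=-\partial_\theta\log a$.

Thus $\omega$ is uniformly Lipschitz on the box $I_i^+\times\{0\le\nu\le1\}$ and vanishes at $\nu=0$. The metric stays uniformly Lipschitz after reflection across $\nu=0$. By the Schauder estimates for the Beltrami equation \cite[Ch.~15]{AIM}, the doubled box has an isothermal chart whose derivative and inverse derivative are uniformly bounded on compact subsets.

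Take $x'\in I_2$, and map $\Sigma_n$ conformally onto a half-plane with $x'\mapsto\infty$. Then $G_n(x,x')$, as a function of $x$, is proportional to the boundary derivative of this map. The map extends by reflection to a univalent function on the doubled box at $I_1$. Koebe's distortion theorem \cite{Pom} gives $G_n(x,x')\asymp G_n(x_1,x')$ for $x\in I_1$. Exchanging the two arcs, we get $G_n\asymp G_n(x_1,x_2)$ on $I_1\times I_2$.

The form $G_n\,dx\,dx'/\pi$ is conformally invariant. Its integral over $I_1\times I_2$ is the flux through $I_1$ of the harmonic function that equals one on $I_2$ and zero on the rest of the boundary. Separating variables in the rectangle,
\be
\int_{I_1}\!\int_{I_2}G_n\,dx\,dx'=\sum_{m=1,3,5,\dots}\frac{8}{m\sinh(m\pi\cE)} .
\ee
A cutoff function supported in the box at $I_1$ has bounded energy, so $\cE$ is bounded below by \eqref{var2}. The sum is therefore $\asymp e^{-\pi\cE}$, which proves \eqref{GE}.

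It remains to show that $\pi\cE=d(n)+O(1)$.

\subsection{Comparison with the undamped surface}

We measure lengths and areas on $\cC$ with the metrics $|d\zeta_j|/|\zeta_j|$. They are invariant under $\sigma$, and hence comparable along the seams. Fix a Lipschitz function $s$ on $\cC$ with $s\circ\sigma=s+p$, and call it the depth. Since $\cC/\sigma$ is compact, every region $s'\le s\le s'+1$ has bounded area, $w_\alpha$ has bounded gradient, and
\be\label{depth}
s=-\frac{p\log|\zeta_j|}{\log\rho_j}+O(1)\ \text{ on }\HH_j,\qquad
\Re w_\alpha=r_\alpha s+O(1)\ \text{ on }\cS_\alpha .
\ee
We also give each point of $\cC$ the angle $\theta=\varphi_j^{-1}(\Re\zeta_j)$.

\medskip
\noindent\textit{-- The comparison map.} On $\Sigma_n$ define
\[
e_j(\tau)=\rho_j^{\min(\tau,n)/p},\qquad \xi_j=e_j\,\varphi_j(\theta),\qquad
a_j(\tau)=a(\theta_j,\tau),\qquad y=\epsilon\max(\tau-n,0).
\]
By \eqref{a}, $a_j\asymp e_j$. On any bounded range of $\xi_j$, the same equation gives
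\be\label{dist}
\frac{a}{a_j\,\varphi_j'}\asymp1,\qquad \frac{a}{a_j\,\varphi_j'}=1+O(|\xi_j|).
\ee
Call $|\xi_j|\le2\delta$ the $j$-th zone and $|\xi_j|\le\delta$ its core. Fix $\delta$ so small that the zones are disjoint and no hot zone meets $I_1\cup I_2$ at $\tau=0$. The rays from $I_1\cup I_2$ then never enter a hot zone. Outside all zones, $\hat\theta$ stays a fixed distance from the periodic points, so $|\xi_j|\asymp1$ for the two adjacent $j$.

Next define
\be
Y_j(\tau)=\epsilon+\epsilon\int_0^\tau\frac{d\tau'}{a_j}\quad(\text{cold}),\qquad
Y_j(\tau)=-\frac{\epsilon}{e_j(n)}-\epsilon\int_{\min(\tau,n)}^n\frac{d\tau'}{a_j}\quad(\text{hot}).
\ee
Summing geometric series gives
\be\label{Y}
Y_j\asymp\frac{\epsilon+y}{e_j}\quad(\text{cold}),\qquad -Y_j\asymp\frac{\epsilon}{e_j}\quad(\text{hot}).
\ee
Let $\chi$ be a smooth function with values in $[0,1]$, equal to one on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. On the part $y\le1$ of $\Sigma_n$, define a map $\Psi$ into $\cC$ by
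\be
\zeta_j=\varphi_j(\theta)+i\,\chi(\xi_j)\,Y_j(\tau)\qquad\text{in the $j$-th zone}.
\ee
Outside the zones, $\Psi(\theta,\tau)$ is the seam point with angle $\theta$. This map is continuous and preserves $\theta$.

By \eqref{depth}, points outside the cores are sent to depth $\min(\tau,n)+O(1)$. Cold cores are sent to at most that depth, and hot cores to at least that depth. Together with \eqref{Y}, this gives a constant $C_0$ for which the image $\Omega$ of $\Psi$ has three properties.
\begin{itemize}
\item[(a)] In a hot half-plane, $\Omega$ lies in $|\Im\zeta_j|\le C_0\epsilon$.
\item[(b)] Points of $\Omega$ with $s\ge n+C_0$ lie in the interiors of hot half-planes.
\item[(c)] If $(\theta,0)$ is in the core of the hot spot $\theta_j$, then $\Psi(\theta,0)$ is in the interior of $\HH_j$ and has $s<n_j+C_0$. All other boundary points have $s<C_0$.
\end{itemize}

\medskip
\noindent\textit{-- The energy estimate.} Let $u$ be a function on a neighborhood of $\Omega$. Suppose that its local Lipschitz constant on $\Omega$ is at most a constant $K$, and that it is locally constant at the points of $\Omega$ with $s>n_*+K$. We show that $u\circ\Psi$ extends to $\Sigma_n$ with
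\be\label{pull}
\cD(u\circ\Psi)\le\int_\Omega|\nabla u|^2+O(1).
\ee

By \eqref{depth} and \eqref{Y}, points with $\tau\le n$ are sent to depth at least $\tau-O(\Lambda)$. Since $n_*=O(\Lambda)$, only $O(\Lambda)$ periods contribute to the energy. We use the orthonormal frame $a^{-1}\partial_\theta,\ \epsilon^{-1}\partial_\tau$ and treat four regions.

\emph{1. Outside the cores.} Here $|\zeta_j|\ge\delta/e_j$. In a zone, $\partial_\tau\xi_j$ is bounded for $\tau<n$ and vanishes on the cap. Equations \eqref{dist} and \eqref{Y} then give $|\nabla\zeta_j|\le C/e_j$, so $u\circ\Psi$ has bounded gradient. Each period has area $O(\epsilon)$, and the part $y\le1$ of the cap has area $2\pi$. The contribution is $O(\epsilon\Lambda)+O(1)$.

\emph{2. All cores for $\tau<n$, and cold cores in the cap.} On this set $\Psi$ is injective, and its derivative is $\mathrm{diag}(\varphi_j'/a,\,1/a_j)$. By \eqref{dist}, its dilatation is $1+O(|\xi_j|)$ and its Jacobian is $\asymp e_j^{-2}$. A change of variables bounds the energy by $\int_\Omega|\nabla u|^2$ plus an excess. We have $e_j^2|\zeta_j|^2\asymp\xi_j^2+(\epsilon+y)^2$, and the area element is $\asymp\epsilon\,d\xi_j\,d\tau$. The excess is therefore at most
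\be
C\int\!\!\int_{|\xi|\le\delta}\frac{|\xi|\ \epsilon\,d\xi\,d\tau}{\xi^2+(\epsilon+y)^2}.
\ee
Each contributing period gives $O(\epsilon\Lambda)$, for a total of $O(\epsilon\Lambda^2)=O(1)$. In the cap $\epsilon\,d\tau=dy$, and the integral is $O(1)$.

\emph{3. Hot cores in the cap.} Here $|\nabla\zeta_j|\le C/e_j(n)$. The function $u$ varies only where $s\le n+K$, and there $|\zeta_j|\ge C^{-1}/e_j(n)$. The gradient is again bounded, and the contribution is $O(1)$.

\emph{4. The disk $y\ge1$.} The same bounds show that $u\circ\Psi$ is uniformly Lipschitz on the circle $y=1$. It extends to this disk with energy $O(1)$.

This proves \eqref{pull}.

\medskip
For the last two steps, let $0=s_0<\dots<s_M=n_*$ be the division of $[0,n_*]$ by the times $n_j$. The number $M$ is at most the number of hot spots. On $(s_m,s_{m+1})$ the active hot spots are those with $n_j>s_m$, and they all have $n_j\ge s_{m+1}$. Call the two arcs of this stage $\alpha_{1m}$ and $\alpha_{2m}$. Each has one end in $A$ and the other in $A^c$.

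\subsection{Upper bound}

Fix a smooth function $u_*(\theta)\in[0,1]$ with the boundary values required in \eqref{var1}. We define functions $u_{-1},u_0,\dots,u_M$ as follows.
\begin{itemize}
\item $u_{-1}=u_*(\theta)$.
\item For $0\le m<M$, on each of the strips $\cS_{\alpha_{1m}}$ and $\cS_{\alpha_{2m}}$, let $u_m$ be $\Im w_\alpha/\pi$ or $1-\Im w_\alpha/\pi$, whichever vanishes on the edge whose hot spot is in $A$. On the two remaining pieces of $\cC$, extend it continuously by the constants $0$ and $1$.
\item If $n_A\le n$, all hot spots with $n_j>n_*$ lie in $A$, or all lie in $A^c$. Let $u_M$ be the constant $0$ or $1$ accordingly. If $n<n_A$, let $u_M=u_*(\theta_j)$ in the interior of each hot half-plane $\HH_j$.
\end{itemize}
For every $m\ge0$, we have $u_m=u_*(\theta_j)$ inside each hot half-plane with $n_j>s_m$.

With $\vartheta(s)=\min(\max(s,0),1)$, set
\be
u=u_{-1}+\sum_{m=0}^M\vartheta(s-s_m-C_0)\,(u_m-u_{m-1}).
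\ee
By (b), this is defined on a neighborhood of $\Omega$. It is a convex combination in which $u_m$, $m\ge0$, appears only where $s>s_m+C_0$. By (c), it follows that $u\circ\Psi=u_*$ at $\tau=0$.

On $\Omega$, the function $u_{-1}$ varies only in cold half-planes. It is used only where $s\le C_0+1$, which there means bounded $|\zeta_j|$. So it contributes a bounded gradient and bounded energy. The $M+1$ transition regions have bounded area and gradient, and $u$ is locally constant beyond the last one.

By \eqref{depth}, the part of a strip used in stage $m$ has area $\pi r_\alpha(s_{m+1}-s_m)+O(1)$ in the $w$ plane, where $|\nabla u|=1/\pi$. Summing over the stages and using \eqref{pull} and \eqref{var1},
\be\label{upper}
\pi\cE\le d(n)+O(1).
\ee

\subsection{Lower bound}

For $\alpha=\alpha_{im}$, define on $\cS_\alpha$
\be
u_{im}=\min\Big\{\big[r_\alpha(s_{m+1}-C_1)-\Re w_\alpha\big]_+,\ l_{im}\Big\},\qquad
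l_{im}=r_\alpha\,[s_{m+1}-s_m-2C_1]_+ ,
\ee
where $[x]_+=\max(x,0)$. By \eqref{depth}, we can fix $C_1$ so that $u_{im}=l_{im}$ for $s\le s_m+C_0$ and $u_{im}=0$ for $s\ge s_{m+1}$. Its energy on $\cS_\alpha$ is exactly $\pi l_{im}$. The regions of the strips in which different $u_{im}$ vary are disjoint.

We extend $u_{im}$ to $\cC$ as follows. It is zero wherever $\theta\notin\alpha$. What remains is one quadrant of $\HH_j$ for each end $\theta_j$ of $\alpha$. There we let it depend only on $\Re\zeta_j$, matching its values on the seam.

The hot spot $\theta_j$ is active, so $e^{-\lambda_js_{m+1}}\ge\epsilon$. By \eqref{depth}, the extension vanishes for $|\Re\zeta_j|\le C^{-1}e^{-\lambda_js_{m+1}}$, and in particular for $|\Re\zeta_j|\le C^{-1}\epsilon$. It is therefore continuous, and it vanishes beyond depth $n_*+O(1)$.

Its Euclidean gradient is at most $C/|\Re\zeta_j|$. By (a), within $\Omega$ it varies only on
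\be
|\Re\zeta_j|\ge C^{-1}\epsilon,\qquad |\Im\zeta_j|\le C_0\epsilon .
\ee
On this set $|\zeta_j|\asymp|\Re\zeta_j|$, so the gradient is bounded in the metric of $\cC$. The area of the set in that metric is at most $C\epsilon\int_{\epsilon/C}^\infty dX/X^2=O(1)$. The extensions thus add only $O(1)$ to the energy, cross terms included.

Now let $u=\sum_m(u_{1m}-u_{2m})$ and $l=\sum_{i,m}l_{im}=d(n)-O(1)$. The set $\Psi(I_i)$ lies at depth less than $C_0$, in the half-plane of the cold point that attracts $x_i$. So $u\circ\Psi$ is constant on $I_1$ and on $I_2$, and the two values differ by $l$. By \eqref{pull}, its energy is at most $\pi l+C$. Then \eqref{var2} gives
\be\label{lower}
\pi\cE\ge\frac{\pi l^2}{\pi l+C}\ge d(n)-O(1).
\ee
Equations \eqref{GE}, \eqref{upper} and \eqref{lower} prove \eqref{main}.

\end{document}
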